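\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\calD{\mathcal{D}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calU{\mathcal{U}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\preim{^{-1}}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dimension and fibers]{Dimension and the fibers of zero-dimensional preimages}
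\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Hurewicz an $n$-dimensional compact metrizable space is an at most $(n+1)$-to-$1$ image of a zero-dimensional compact space. We show that for general compact spaces no bound on the fibers exists, finite or infinite, even when the three classical dimensions agree. In $\ZFC$ there is for every cardinal~$\kappa$ a compact $F$-space with $\dim=\ind=\Ind=1$ such that every map from a zero-dimensional compact space onto it has a fiber of cardinality at least~$\kappa$. All finite optimal bounds from $n+1$ on occur for compact spaces with $\dim=\ind=\Ind=n\ge1$. For the $n$th power of the lexicographic square the optimal bound is $n+1$ if the Continuum Hypothesis holds and $2^n$ if it fails.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the limits of the following description of dimension, which was found by Hurewicz \cite{Hurewicz} for separable spaces and extended by Morita~\cite{Morita}.

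\begin{thm}
A metrizable space $X$ satisfies $\dim X\le n$ if and only if it is the image of a strongly zero-dimensional metrizable space under a closed map with at most $n+1$ points in each fiber.
\end{thm}

Let us call a continuous surjection $f:Y\to X$, with $Y$ compact and zero-dimensional, a \emph{presentation} of~$X$. Every compact space has one. We write $\Delta X\le n$ if $X$ has a presentation with at most $n+1$ points in each fiber. This is Ponomarev's dimension function \cite{Ponomarev}, also known as the partition dimension, see~\cite{Pears}. All compact spaces satisfy
\[
\dim X\le\ind X\le\Ind X\le\Delta X .
\]
So Hurewicz's theorem cannot hold for spaces with $\dim X<\Ind X$, such as Lokucievski\u\i's \cite{Lokucievskii}. The issue is whether this is the only obstruction.

Hart and van Mill \cite{HartvanMill} approached the problem by looking for a class of spaces on which $\dim$ and $\Ind$ agree. Assuming the Continuum Hypothesis ($\CH$) they proved that the compact $F$-spaces of weight~$\cee$ form one, and that an $n$-dimensional space in this class has a presentation with fibers of size at most~$2^n$. They asked whether $2^n$ can be lowered to~$n+1$. Van Mill \cite{vanMill} then showed that the dimensions can differ on a compact $F$-space of weight~$\cee^+$.

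Our main result says that agreement of the dimensions, even together with the $F$-space property, gives no control over the fibers at all. It needs no assumptions beyond~$\ZFC$.

\begin{thm}
For every infinite cardinal $\kappa$ there is a compact $F$-space $X$ with $\dim X=\ind X=\Ind X=1$ such that every presentation of $X$ has a fiber of cardinality at least~$\kappa$.
\end{thm}

We know of no earlier compact space, $F$-space or not, for which $\Ind$ is finite and $\Delta$~is infinite. We also determine the finite values that $\Delta$ can take.

\begin{thm}
Whenever $1\le n\le k<\infty$ there is a compact space $X$ with $\dim X=\ind X=\Ind X=n$ and $\Delta X=k$.
\end{thm}

The obstruction behind these theorems is already present in familiar spaces, and there it produces exactly the two bounds that occur in the question of Hart and van Mill.

\begin{thm}
Let $L$ be the lexicographically ordered square. Then $\dim L^n=\ind L^n=\Ind L^n=n$. The optimal bound on the fibers of a presentation of $L^n$ is $n+1$ if\/ $\CH$ holds and $2^n$ if it does not.
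\end{thm}

For the long segment of length $\omega_2$ the bound is $2^n$ in $\ZFC$, so the inequality $\Delta(X\times Y)\le\Delta X+\Delta Y$ fails for ordered continua.

The idea is easy to describe. Bricks in a wall meet at most three at a time because each row is shifted with respect to its neighbours. In a presentation of a compact space the cuts made in one arc can be shifted in this way with respect to only countably many other arcs. Among $\aleph_2$ arcs there are therefore many that ignore each other, and their cuts must cross.

Section~\ref{sec.sheets} contains the lemma that locates the crossings, and Section~\ref{sec.products} applies it to products. In Section~\ref{sec.copies} we show how to force crossings in a one-dimensional space; the other two theorems then follow in Sections~\ref{sec.finite} and~\ref{sec.large}. The use of many converging copies of a space, most of which must imitate the limit, goes back to Lokucievski\u\i\ \cite{Lokucievskii} and Vop\v{e}nka \cite{Vopenka}; see also Krzempek~\cite{Krzempek}. Those authors use it to raise the inductive dimensions, which we have to keep equal to one.

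Our $F$-spaces have weight larger than $\cee$. We do not answer the question of Hart and van Mill for weight~$\cee$.

\subsection*{Some preliminaries}

Spaces are Tychonoff, maps are continuous and $I=[0,1]$. For dimension theory we refer to \cite{Engelking}; we shall use that $\Ind\beta S=\Ind S$ for normal~$S$.

A compact space is an \emph{$F$-space} if disjoint cozero sets have disjoint closures. The following are compact $F$-spaces, see \cite[14.25--14.27]{GJ}: closed subspaces of compact $F$-spaces, the \v{C}ech-Stone compactification of a sum of compact $F$-spaces, and $\beta S\setminus S$ for locally compact $\sigma$-compact~$S$.

A \emph{$G_\kappa$-set} is an intersection of at most $\kappa$ open sets. A \emph{box} in a power~$K^A$ is a product $\prod_{\alpha\in A}U_\alpha$ of nonempty open sets; it need not be open if $A$ is infinite.

For a countable dense set $S\subseteq(0,1)$ we let $I_S$ be the ordered space obtained from~$I$ by doubling the points of~$S$. It is a Cantor set and its natural map onto~$I$ is at most $2$-to-$1$. If $A$ is finite then every nonempty open subset of $I_S^A$ contains the full preimage of a box in~$I^A$. We write $C$ for $I_{\Q\cap(0,1)}$.

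Two more facts will be needed; in both, $\theta$ is an infinite cardinal.

\emph{Factorization.} A map $h$ from a zero-dimensional compact space $Y$ to a compact space of weight at most~$\theta$ can be written as $g\circ q$, where $q:Y\to2^\theta$ and $g$ is defined on~$q[Y]$. Indeed, for each pair of basic open sets with disjoint closures take a clopen subset of $Y$ that separates their preimages, and let $q$ list the characteristic functions of these sets.

\emph{The Free Set Theorem} (see \cite{Hajnal}). If $\Gamma(\alpha)$ is a set of cardinality at most $\theta$ for each $\alpha<\theta^{++}$, then there is $\Lambda\subseteq\theta^{++}$ of cardinality $\theta^{++}$ such that $\beta\notin\Gamma(\alpha)$ for all distinct $\alpha,\beta\in\Lambda$.

\section{Sheets}\label{sec.sheets}

A presentation may cover an open set several times, with different cuts in each layer. In this section we show that, locally, one can always work in a single layer.

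Let $K$ be a nondegenerate continuum and $g:Z\to K$ a presentation. A closed set $W\subseteq Z$ is a \emph{sheet} over a nonempty open set $U\subseteq K$ if $U\subseteq g[W]$ and, for every clopen $V\subseteq Z$, the set
\[
U\cap g[W\cap V]\cap g[W\setminus V]
\]
has empty interior. In that case $W$ is also a sheet over each nonempty open subset of~$U$.

A partition of $Z$ into clopen sets $V^0$ and $V^1$ determines two \emph{sides}, namely $O^e=U\setminus g[W\setminus V^e]$ for $e=0,1$. These are disjoint open sets, their union is dense in~$U$, and
\begin{equation}\label{eq.sides}
W\cap g\preim[O^e]\subseteq V^e\qquad(e=0,1).
\end{equation}
We call $t\in U$ a \emph{double point} of the sheet if $t\in\cl O^0\cap\cl O^1$ for some such partition. Whenever we choose a double point we choose a partition with it.

\begin{lemma}\label{lemma.double}
The double points of a sheet over $U$ are dense in $U$.
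\end{lemma}

\begin{proof}
Each nonempty open subset of $U$ contains a nondegenerate continuum~$M$. Take distinct $t_0,t_1\in M$ and a clopen partition with $g\preim(t_e)\subseteq V^e$, so that $t_e\in O^e$. The closed sets $\cl O^0$ and $\cl O^1$ cover $M$ and both meet it, hence they have a common point in~$M$.
\end{proof}

Now let presentations $g_\alpha:Z_\alpha\to K$ be given for $\alpha\in A$, together with a compact space $Q$ and a map $\phi:Q\to K^A$, whose coordinates we denote by~$\phi_\alpha$. A \emph{lifting} of~$\phi$ is a closed set $R\subseteq Q\times\prod_\alpha Z_\alpha$ such that for all $x\in Q$ the section $R(x)$ is nonempty and contained in $\prod_\alpha g_\alpha\preim(\phi_\alpha(x))$. By compactness the set $\{x:R(x)\cap E\ne\emptyset\}$ is closed whenever $E$ is closed.

\begin{lemma}\label{lemma.sheets}
Let $\mu$ be a regular infinite cardinal. Assume that $A$ and all fibers of all~$g_\alpha$ have cardinality less than~$\mu$, and that $Q$ is nonempty and zero-dimensional. Let $\calD$ be the family of nonempty intersections of fewer than $\mu$ clopen subsets of~$Q$, and assume that $\phi[D]$ contains a box for all $D\in\calD$.

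Then for every lifting $R$ of $\phi$ there are $D\in\calD$, a box $\prod_\alpha U_\alpha$ that contains~$\phi[D]$, and sheets $W_\alpha\subseteq Z_\alpha$ over $U_\alpha$ such that
\begin{equation}\label{eq.meets}
R(x)\cap\prod\nolimits_\alpha W_\alpha\ne\emptyset\quad\text{for all }x\in D.
\end{equation}
If $\mu=\omega$ the sets $W_\alpha$ can be taken to be clopen.
\end{lemma}

\begin{proof}
Note that every nonempty relatively open subset of a member of $\calD$ contains a member of~$\calD$. By recursion on $\xi<\mu$ we choose decreasing sets $D_\xi\in\calD$ and decreasing closed sets $W_{\alpha,\xi}$ that satisfy~\eqref{eq.meets}. We start with $Q$ and the~$Z_\alpha$. At limit stages we take intersections; this is permitted by compactness and the regularity of~$\mu$.

At stage $\xi$ take a box $\prod_\alpha U_\alpha\subseteq\phi[D_\xi]$. By \eqref{eq.meets} we have $U_\alpha\subseteq g_\alpha[W_{\alpha,\xi}]$ for all~$\alpha$. Suppose that each $W_{\alpha,\xi}$ is a sheet over~$U_\alpha$. Take a point of $D_\xi$ that is mapped into the box, and for each $\alpha$ a clopen neighbourhood of it inside $\phi_\alpha\preim[U_\alpha]$. The intersection $D$ of $D_\xi$ with these neighbourhoods is as required, and we stop.

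Otherwise there are an index $\gamma=\gamma_\xi$, a clopen set $V\subseteq Z_\gamma$ and a nonempty open set $U\subseteq U_\gamma$ that is contained in the images of both halves $W_{\gamma,\xi}\cap V$ and $W_{\gamma,\xi}\setminus V$. Take $D'\in\calD$ inside $D_\xi\cap\phi_\gamma\preim[U]$. For each half consider the points of $D'$ at which \eqref{eq.meets} remains true when $W_{\gamma,\xi}$ is replaced by that half. We get two closed sets that cover~$D'$, so one of them contains a member $D_{\xi+1}$ of~$\calD$. Let $W_{\gamma,\xi+1}$ be the corresponding half and $E_\xi$ the other one, and leave the remaining coordinates unchanged. Then $\phi_\gamma[D_{\xi+1}]\subseteq g_\gamma[E_\xi]$.

If the recursion never stops then some $\gamma$ is equal to $\gamma_\xi$ for $\mu$ many~$\xi$. The corresponding sets $E_\xi$ are pairwise disjoint, and if $x\in\bigcap_{\xi<\mu}D_\xi$ then they all meet $g_\gamma\preim(\phi_\gamma(x))$. This contradicts the assumption on the fibers. If $\mu=\omega$ we stop after finitely many steps, so the final sets $W_\alpha$ are clopen.
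\end{proof}

Here is the basic instance of the crossing phenomenon.

\begin{lemma}\label{lemma.cube}
Given presentations $g_i:Z_i\to I$ with finite fibers, for $i<n$, every lifting $R$ of the identity map of $I^n$ has a section with at least $2^n$ points.
\end{lemma}

\begin{proof}
Pull $R$ back along the natural map $C^n\to I^n$ and apply Lemma~\ref{lemma.sheets} with $\mu=\omega$. After passing to a box inside the image of~$D$ we have a box $\prod_iU_i$ and sheets $W_i$ over $U_i$ such that $R(x)$ meets $\prod_iW_i$ for all $x$ in the box. Choose double points $t_i\in U_i$, with partitions $\{V_i^0,V_i^1\}$ and sides $O_i^0$ and~$O_i^1$.

Let $e\in2^n$. By \eqref{eq.sides} the section $R(x)$ meets $\prod_iV_i^{e(i)}$ for all $x\in\prod_iO_i^{e(i)}$. The point $t=\langle t_i:i<n\rangle$ is in the closure of the latter product. Hence $R(t)$ meets each of the $2^n$ disjoint sets $\prod_iV_i^{e(i)}$.
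\end{proof}

\section{Products of ordered continua}\label{sec.products}

An \emph{arc} in an ordered continuum is a closed interval that is homeomorphic to~$I$. We begin with some standard facts.

\begin{lemma}\label{lemma.ordered}
Let $X$ be a product of $n$ ordered continua, each of which contains an arc. Then $\dim X=\ind X=\Ind X=n$ and $\Delta X\le2^n-1$.
\end{lemma}

\begin{proof}
An ordered continuum $L$ is a $2$-to-$1$ image of the lexicographic product $L\times\{0,1\}$, which gives the bound on~$\Delta X$. Since $X$ contains $I^n$ we have $\dim X\ge n$.

Call a subset of $X$ a $d$-complex if it is a finite union of products of closed intervals, each product having at most $d$ nondegenerate factors. Let $F$ and $G$ be disjoint closed subsets of a $d$-complex. Cover $F$ by finitely many products of open intervals whose closures miss~$G$; choose the boundary points of these intervals outside the finite set of points that occur as degenerate factors. The boundary of their union meets the complex in a closed subset of a $(d-1)$-complex. By induction $d$-complexes have $\Ind\le d$, and so $\Ind X\le n$.
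\end{proof}

\begin{theorem}\label{thm.product}
For $i<n$ let $L_i$ be an ordered continuum that contains $\aleph_2$ pairwise disjoint arcs. Then $\Delta\prod_{i<n}L_i=2^n-1$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $\{I_{i,\alpha}:\alpha<\omega_2\}$ be disjoint arcs in~$L_i$, and let $f:Y\to\prod_iL_i$ be a presentation with finite fibers. We shall find a fiber with at least $2^n$ points.

Fix $i$ and $\alpha$ for the moment. On the set $f\preim[\{x:x_i\in I_{i,\alpha}\}]$ we factor the $i$th coordinate of $f$ as $g\circ q$, where $q=q_{i,\alpha}$ maps into~$2^\omega$. For a function $s:n\setminus\{i\}\to\omega_2$ put
\[
Y(s)=f\preim\Bigl[I_{i,\alpha}\times\prod_{j\ne i}I_{j,s(j)}\Bigr]
\quad\text{and}\quad H(s)=q[Y(s)].
\]
The restriction of $g$ to $H(s)$ is a presentation of~$I_{i,\alpha}$. We claim that there is a countable set $\Gamma_i(\alpha)$ such that this presentation has finite fibers whenever the range of $s$ misses~$\Gamma_i(\alpha)$.

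Take a countable base for the hyperspace of closed subsets of~$2^\omega$. For each basic set~$\calU$ choose a maximal family of functions $s$ with pairwise disjoint ranges and with $H(s)\in\calU$. Let $\Gamma_i(\alpha)$ be the union of the ranges that occur in those families that are finite.

Suppose the range of $s$ misses $\Gamma_i(\alpha)$. By maximality the family chosen for any basic neighbourhood of $H(s)$ is infinite. So there is a sequence $\langle s_m:m<\omega\rangle$ of functions with pairwise disjoint ranges such that $H(s_m)$ converges to~$H(s)$. Fix a free ultrafilter on~$\omega$. For $j\ne i$ the intervals $I_{j,s_m(j)}$ are pairwise disjoint, so their left and right end points have the same limit $d_j$ along the ultrafilter. Given $z\in H(s)$ choose $y_m\in Y(s_m)$ with $q(y_m)\to z$, and let $y$ be the limit of the~$y_m$ along the ultrafilter. Then $q(y)=z$, the $i$th coordinate of $f(y)$ is~$g(z)$, and its other coordinates are the~$d_j$. Thus each fiber of $g$ in $H(s)$ lies in the image under~$q$ of a single fiber of~$f$. This proves the claim.

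The Free Set Theorem, applied to $\Gamma(\alpha)=\bigcup_i\Gamma_i(\alpha)$, yields $\alpha_0,\dots,\alpha_{n-1}$ with $\alpha_j\notin\Gamma_i(\alpha_i)$ for $j\ne i$. Let $Y'$ be the preimage under $f$ of the cube $\prod_iI_{i,\alpha_i}$. By the claim $Z_i=q_{i,\alpha_i}[Y']$ gives a presentation of $I_{i,\alpha_i}$ with finite fibers. The set
\[
R=\bigl\{\bigl\langle f(y),\langle q_{i,\alpha_i}(y):i<n\rangle\bigr\rangle:y\in Y'\bigr\}
\]
is a lifting of the identity map of the cube, and $|R(x)|\le|f\preim(x)|$ for all~$x$. Now apply Lemma~\ref{lemma.cube}.
\end{proof}

With only $\aleph_1$ arcs each arc has just countably many predecessors, and Lebesgue's method of shifting bricks can be carried out.

\begin{proposition}\label{prop.bricks}
Let $X$ be compact and let $p_\alpha:X\to[-\infty,\infty]$, for $\alpha<\omega_1$, be maps that separate the points of~$X$. If for each $x$ at most $n$ of the values $p_\alpha(x)$ are finite, then $\Delta X\le n$.
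\end{proposition}

\begin{proof}
Take a Cantor set $E\subseteq\R$ in which distinct points have irrational differences. (In the usual construction make sure, at stage~$m$, that points of different intervals do not differ by any of the first $m$ rationals.) For $\alpha<\omega_1$ fix an embedding $\tau_\alpha:2^{\alpha\times\Q}\to E$. For $x\in X$ and $\epsilon\in2^{\omega_1\times\Q}$ put
\[
h_\alpha(x,\epsilon)=p_\alpha(x)+\tau_\alpha\bigl(\epsilon\restriction(\alpha\times\Q)\bigr).
\]
Let $Y$ be the closed set of all pairs $\langle x,\epsilon\rangle$ such that for all $\alpha<\omega_1$ and $r\in\Q$
\[
h_\alpha(x,\epsilon)\le r\ \text{ if }\epsilon(\alpha,r)=0,
\qquad
h_\alpha(x,\epsilon)\ge r\ \text{ if }\epsilon(\alpha,r)=1.
\]
In such a pair $\epsilon$ determines every $h_\alpha(x,\epsilon)$, hence every $p_\alpha(x)$, and hence~$x$. So $Y$ embeds into $2^{\omega_1\times\Q}$ and is zero-dimensional.

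Fix $x$ and consider the elements $\delta$ of $2^{\alpha\times\Q}$ that meet the requirements below~$\alpha$. Such a $\delta$ has two admissible extensions to the next level if $p_\alpha(x)+\tau_\alpha(\delta)$ is rational, and exactly one otherwise. The first case can occur only if $p_\alpha(x)$ is finite, and then, by the choice of~$E$, for at most one~$\delta$. So the number of admissible elements starts at~$1$ and goes up by one at most $n$ times. It does not grow at limit stages, because finitely many distinct elements already differ at an earlier level. Therefore the projection of $Y$ to $X$ is onto and has at most $n+1$ points in each fiber.
\end{proof}

\begin{theorem}\label{thm.lex}
Let $L$ be $I\times I$ with the lexicographic order topology. Then $\Delta L^n=n$ if\/ $\CH$ holds, and $\Delta L^n=2^n-1$ if it fails.
\end{theorem}

\begin{proof}
The sets $\{t\}\times I$ are $\cee$ pairwise disjoint arcs, so Theorem~\ref{thm.product} applies if $\CH$ fails. Let $p_t:L\to[-\infty,\infty]$ be an order-preserving map that sends $\{t\}\times I$ homeomorphically onto $[-\infty,\infty]$. These maps separate points, and at each point at most one of them is finite. Under $\CH$ their compositions with the projections of~$L^n$ satisfy the assumptions of Proposition~\ref{prop.bricks}. Lemma~\ref{lemma.ordered} gives $\Delta L^n\ge n$.
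\end{proof}

\begin{remark}
The same two arguments apply in $\ZFC$ to the long segments, which are obtained from $\omega_1+1$ and $\omega_2+1$ by joining each ordinal to its successor by an arc. Their $n$th powers have $\Delta=n$ and $\Delta=2^n-1$, respectively. In particular, the second segment has $\Delta=1$ while its square has $\Delta=3$.
\end{remark}

\section{Crossings in one-dimensional spaces}\label{sec.copies}

The crossings of the previous section took place in cubes. To keep the dimension down we now replace the cubes by zero-dimensional spaces that map onto them.

Fix a compact space $K$ and an infinite cardinal $\theta$ that is at least the weight of~$K$, and let $\lambda=\theta^{++}$, with the discrete topology. A \emph{cell} is a triple $\langle Q,A,\phi\rangle$, where $Q$ is a zero-dimensional compact space, $A$~is a subset of $\lambda$ with at least two elements, and $\phi:Q\to K^A$ is a map. Let $\calQ$ be a set of cells, and let $\Sigma$ be the topological sum of the spaces $K_\alpha=\{\alpha\}\times K$, for $\alpha<\lambda$, and of the spaces $Q$ of all cells in~$\calQ$.

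For a countable set $a\subseteq\lambda$ let $N_a$ be the \v{C}ech-Stone compactification of the sum of those $Q$ for which $|A\cap a|\ge2$, and put
\[
X_a=\{\infty\}\oplus\beta(a\times K)\oplus N_a.
\]
Note that $N_a$ is zero-dimensional. We define $s_a:\Sigma\to X_a$ as follows. On $K_\alpha$ it is the identity if $\alpha\in a$ and has the constant value $\infty$ otherwise. For a cell $\langle Q,A,\phi\rangle$ and $x\in Q$ we put
\[
s_a(x)=\begin{cases}
\infty&\text{if }A\cap a=\emptyset,\\
\langle\alpha,\phi_\alpha(x)\rangle&\text{if }A\cap a=\{\alpha\},\\
x&\text{if }|A\cap a|\ge2.
\end{cases}
\]
If $a\subseteq b$ then we restrict $s_a$ to the summands of $\Sigma$ that occur in~$X_b$, extend it over the \v{C}ech-Stone compactifications and send $\infty$ to~$\infty$. This gives a map $\pi^b_a:X_b\to X_a$ with $\pi_a^b\circ s_b=s_a$. Since every $s_a$ has dense range, the maps $\pi^b_a$ are onto and form an inverse system.

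We denote the limit by $X(K,\calQ)$ and its projections by~$\pi_a$. The $s_a$ induce a map from $\Sigma$ onto a dense subset of the limit. It is one-to-one on each summand, and so we regard each $K_\alpha$ and each $Q$ as a subspace of $X(K,\calQ)$.

\begin{proposition}\label{prop.dimension}
Let $X=X(K,\calQ)$.
\begin{enumerate}
\item If $K$ is zero-dimensional then so is $X$.
\item If $K$ is a continuum with $\Ind K=1$ then $\dim X=\ind X=\Ind X=1$.
\item If $K$ and the spaces of all cells in $\calQ$ are $F$-spaces then so is $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) every $X_a$ is zero-dimensional. In (3) every $X_a$ is an $F$-space. The index set is countably directed, so each real-valued map on $X$ factors through some~$\pi_a$. Two disjoint cozero sets of $X$ are therefore preimages of disjoint cozero sets of one~$X_a$, and have disjoint closures.

For (2) note that $\dim X\ge1$, because $X$ contains~$K$. Let $F$ and $G$ be disjoint closed subsets of $X$ and take $a$ such that $\pi_a[F]$ and $\pi_a[G]$ are disjoint. We have $\Ind\beta(a\times K)\le1$ and the other summands of $X_a$ are zero-dimensional. So there is a zero-dimensional partition $P$ in $X_a$ between these two sets with $P\subseteq\beta(a\times K)$. For $b\supseteq a$ the preimage of $P$ in $X_b$ is the sum of $P$ and a closed subset of~$N_b$. Hence the partition $\pi_a\preim[P]$ between $F$ and $G$ is an inverse limit of zero-dimensional compact spaces, and $\Ind X\le1$.
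\end{proof}

The next proposition says that in any presentation many of the $K_\alpha$ ignore each other.

\begin{proposition}\label{prop.free}
Let $f:Y\to X(K,\calQ)$ be a presentation. There are a set $\Lambda\subseteq\lambda$ of cardinality $\lambda$ and presentations $g_\alpha:Z_\alpha\to K$ with $Z_\alpha\subseteq2^\theta$, for $\alpha\in\Lambda$, such that
\begin{enumerate}
\item each fiber of each $g_\alpha$ is an image of a fiber of $f$, and
\item if $\langle Q,A,\phi\rangle\in\calQ$ and $A\subseteq\Lambda$ then $\phi$ has a lifting $R$, with respect to the~$g_\alpha$, such that $|R(x)|\le|f\preim(x)|$ for all $x\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\alpha<\lambda$. For countable $a$ with $\alpha\in a$ put $B_a=\pi_a\preim[\{\alpha\}\times K]$. These sets are clopen, they decrease as $a$ grows, and their intersection is~$K_\alpha$. Moreover $Q\subseteq B_a$ whenever $\langle Q,A,\phi\rangle\in\calQ$ and $A\cap a=\{\alpha\}$. The projection $\pi_{\{\alpha\}}$ gives a map $r:B_{\{\alpha\}}\to K$. It sends $\langle\alpha,t\rangle$ to~$t$, and it agrees with $\phi_\alpha$ on $Q$ whenever $\alpha\in A$.

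On $f\preim[B_{\{\alpha\}}]$ factor $r\circ f$ as $g\circ q_\alpha$, where $q_\alpha$ maps into~$2^\theta$. Let $Z_\alpha=q_\alpha\bigl[f\preim[K_\alpha]\bigr]$ and let $g_\alpha$ be the restriction of $g$ to~$Z_\alpha$. The fiber of $g_\alpha$ over $t$ is the image under $q_\alpha$ of the fiber of $f$ over $\langle\alpha,t\rangle$, so (1) holds.

The set $2^\theta\setminus Z_\alpha$ is a union of at most $\theta$ clopen sets~$V$. For each of these the compact set $f\bigl[q_\alpha\preim[V]\bigr]$ misses~$K_\alpha$, so it misses some~$B_a$. Let $\Gamma(\alpha)$ be the union of $\{\alpha\}$ and the sets $a$ chosen in this way. Then $|\Gamma(\alpha)|\le\theta$, and
\[
q_\alpha\bigl[f\preim[Q]\bigr]\subseteq Z_\alpha
\quad\text{whenever }\langle Q,A,\phi\rangle\in\calQ\text{ and }A\cap\Gamma(\alpha)=\{\alpha\}.
\]
Let $\Lambda$ be given by the Free Set Theorem. If $A\subseteq\Lambda$ then $A\cap\Gamma(\alpha)=\{\alpha\}$ for all $\alpha\in A$, and so
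\[
R=\bigl\{\bigl\langle f(y),\langle q_\alpha(y):\alpha\in A\rangle\bigr\rangle:y\in f\preim[Q]\bigr\}
\]
is a lifting as in~(2).
\end{proof}

\section{All finite values}\label{sec.finite}

We can control $\Delta X(K,\calQ)$ by limiting the cells that we admit. For the upper bound we use the following observation.

\begin{lemma}\label{lemma.beta}
Let $h:T\to S$ be a topological sum of presentations that have at most $m$ points in each fiber, where $m$ is finite. Then $\beta h:\beta T\to\beta S$ is a presentation with at most $m$ points in each fiber.
\end{lemma}

\begin{proof}
The space $\beta T$ is zero-dimensional. Let $V_0,\dots,V_m$ be disjoint clopen subsets of it. The sets $h[V_j\cap T]$ are closed in the normal space $S$ and have empty intersection. Hence so have their closures in~$\beta S$, which are the sets $\beta h[V_j]$.
\end{proof}

\begin{theorem}\label{thm.finite}
If\/ $1\le n\le k<\infty$ then there is a compact space $X$ such that $\dim X=\ind X=\Ind X=n$ and $\Delta X=k$.
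\end{theorem}

\begin{proof}
Since we can add $I^n$ as a summand it suffices to treat $n=1$, and we may assume $k\ge2$. We take $K=I$ and $\theta=\omega$.

Call a cell $\langle Q,A,\phi\rangle$ \emph{admissible} if $Q$ is metrizable, $|A|=k$, and there is a presentation $h:\tilde Q\to Q$, with at most $k+1$ points in each fiber, such that $\phi\circ h$ is the composition of a map $\tilde\phi:\tilde Q\to C^A$ with the natural map $C^A\to I^A$. Let $\calQ$ contain, for each~$A$, one copy of each admissible cell, and put $X=X(I,\calQ)$. By Proposition~\ref{prop.dimension} its three dimensions are equal to~$1$.

To see that $\Delta X\le k$ choose $h$ and $\tilde\phi$ for each member of~$\calQ$, and build the zero-dimensional space $\tilde X$ from $C$ and the cells $\langle\tilde Q,A,\tilde\phi\rangle$. By Lemma~\ref{lemma.beta} the maps $h$ and the map $C\to I$ induce presentations $\tilde X_a\to X_a$ with at most $k+1$ points in each fiber. These commute with the bonding maps, so they induce a presentation $\tilde X\to X$. Any $k+2$ points of $\tilde X$ have distinct images in some~$\tilde X_a$, hence they do not lie in one fiber.

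For the opposite inequality let $f$ be a presentation of $X$ with finite fibers. Apply Proposition~\ref{prop.free} and take $A\subseteq\Lambda$ with $k$ elements; to ease notation we identify $A$ with $\{0,\dots,k-1\}$. The $g_\alpha$ have finite fibers and each $Z_\alpha$ has only countably many clopen sets. It suffices to construct an admissible cell $\langle Q,A,\phi\rangle$ such that every lifting of $\phi$ has a section with at least $k+1$ points.

Enumerate, in a sequence of length $\omega$, all families $\langle\langle J_\alpha,W_\alpha\rangle:\alpha<k\rangle$ in which $J_\alpha\subseteq(0,1)$ is an open interval with rational end points and $W_\alpha\subseteq Z_\alpha$ is a clopen sheet over~$J_\alpha$. For the $j$th family choose double points $t^j_\alpha\in J_\alpha$. By Lemma~\ref{lemma.double} we can arrange that all the numbers $t^j_\alpha$ are distinct. Using the partitions and sides that come with these points, put for $\xi\le k$
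\[
O_{j,\xi}=\prod_{\alpha<\xi}O^1_\alpha\times\prod_{\alpha\ge\xi}O^0_\alpha
\quad\text{and}\quad
V_{j,\xi}=\prod_{\alpha<\xi}V^1_\alpha\times\prod_{\alpha\ge\xi}V^0_\alpha.
\]

Let $S_0$ be a countable dense subset of $(0,1)$ that contains none of the~$t^j_\alpha$. Let $S$ consist of $S_0$, the $t^j_\alpha$ and the rationals in~$(0,1)$. Put $\tilde Q=I_S^A$ and let $\psi:\tilde Q\to I^A$ be the natural map; it factors through~$C^A$. Since $\psi$ is closed and the point $t^j=\langle t^j_\alpha:\alpha<k\rangle$ belongs to $\cl O_{j,\xi}$, we can choose
\[
x_{j,\xi}\in\psi\preim(t^j)\cap\cl\psi\preim[O_{j,\xi}].
\]
The fibers $\psi\preim(t^j)$ are disjoint and their diameters tend to zero, because the $t^j_\alpha$ are distinct. So collapsing each set $\{x_{j,\xi}:\xi\le k\}$ to a point~$x_j$ produces a compact metrizable space $Q$ and a map $h:\tilde Q\to Q$ with at most $k+1$ points in each fiber. The natural map $\tilde Q\to I_{S_0}^A$ induces a finite-to-one map on~$Q$, and therefore $Q$ is zero-dimensional. Writing $\psi=\phi\circ h$ we obtain an admissible cell.

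Let $R$ be a lifting of $\phi$. Apply Lemma~\ref{lemma.sheets}, with $\mu=\omega$, to the lifting of $\psi$ whose sections are the sets~$R(h(x))$. The resulting clopen set $D$ contains the full preimage of a product of rational intervals. So for some~$j$, with $J_\alpha$ and $W_\alpha$ taken from the $j$th family, $R(h(x))$ meets $\prod_\alpha W_\alpha$ whenever $\psi(x)\in\prod_\alpha J_\alpha$. By \eqref{eq.sides} the set $R(h(x))$ meets $V_{j,\xi}$ for all $x\in\psi\preim[O_{j,\xi}]$, and hence also for $x=x_{j,\xi}$. Thus $R(x_j)$ meets all $k+1$ of the disjoint sets~$V_{j,\xi}$.
\end{proof}

\section{$F$-spaces and large fibers}\label{sec.large}

For the main theorem we need $F$-spaces to take the place of the interval and of the cells. The former is provided by an ultracopower of~$I$. We use the fact, due to Keisler and, in~$\ZFC$, to Kunen \cite{Kunen}, that every infinite cardinal $\kappa$ carries a countably incomplete ultrafilter for which all ultrapowers, in countable languages, are $\kappa^+$-saturated; see \cite[Theorems 6.1.4 and~6.1.8]{ChangKeisler}.

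\begin{lemma}\label{lemma.K}
For every infinite $\kappa$ there is a continuum $K$ with $\Ind K=1$ that is an $F$-space and in which every nonempty $G_\kappa$-set has nonempty interior.
\end{lemma}

\begin{proof}
Let $u$ be an ultrafilter on $\kappa$ as above. Let $M=\kappa\times I$, with $\kappa$ discrete, and put $K=\bigcap_{a\in u}\cl_{\beta M}(a\times I)$.

Suppose $h:\beta M\to I$ takes only the values $0$ and $1$ on~$K$. For $u$-almost all~$i$ it omits the value $\frac12$ on $\{i\}\times I$, and hence stays on one side of $\frac12$ there. The side is the same for almost all~$i$, so $h$ is constant on~$K$. Thus $K$ is a continuum. It maps onto~$I$, and $\Ind K\le\Ind\beta M=1$.

As $u$ is countably incomplete there is a bounded positive function on $\kappa$ with $u$-limit~$0$. It determines a zero set of $\beta M$ that contains $K$ and misses~$M$. This zero set is the \v{C}ech-Stone remainder of its complement, which is locally compact and $\sigma$-compact. Hence $K$ is an $F$-space.

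Finally let $p\in\bigcap_{\xi<\kappa}G_\xi$, with each $G_\xi$ open in~$K$. Take $h_\xi:\beta M\to I$ with $h_\xi(p)=0$ and $h_\xi=1$ on $K\setminus G_\xi$, and put $F_{\xi,i}=\{t\in I:h_\xi(i,t)\le\frac12\}$. Given finitely many~$\xi$, for almost all $i$ the sets $F_{\xi,i}$ have a nondegenerate interval in common. Apply saturation to the ultrapower of the power set of~$I$, with inclusion and a predicate for the nondegenerate closed intervals. We get nondegenerate closed intervals $J_i$ such that, for each~$\xi$, we have $J_i\subseteq F_{\xi,i}$ for almost all~$i$. The set $K\cap\cl\bigcup_i(\{i\}\times J_i)$ is contained in every~$G_\xi$, and it is a neighbourhood in $K$ of the $u$-limit of the midpoints of the intervals $\{i\}\times J_i$.
\end{proof}

The cells are made by separating disjoint cozero sets over and over. The useful feature of this procedure is that it only cuts along zero sets.

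\begin{lemma}\label{lemma.cell}
Every compact space $T$ has a presentation $\phi:Q\to T$ such that $Q$ is an $F$-space and $\phi$ maps zero sets onto zero sets.
\end{lemma}

\begin{proof}
Call a surjection between compact spaces \emph{good} if it maps zero sets onto zero sets. Compositions of good maps are good.

Next consider a directed inverse system of compact spaces with surjective bonding maps and compatible good maps onto~$T$. A zero set of the limit is the intersection of a decreasing sequence of preimages of zero sets from the terms of the system. By compactness its image in $T$ is the intersection of their images. So the limit map is good.

For a set $H$ of real-valued maps on $T$ put
\[
T_H=\bigl\{\langle x,\epsilon\rangle\in T\times\{-1,1\}^H:\epsilon(h)h(x)\ge0\text{ for all }h\in H\bigr\}.
\]
If $H$ is finite then $T_H$ is a finite sum of zero sets of~$T$, so its projection onto $T$ is good. By the previous paragraph the same is true for arbitrary~$H$. Let $T'$ be the space obtained when $H$ consists of all real-valued maps on~$T$.

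Put $T_0=T$ and $T_{\xi+1}=(T_\xi)'$, take inverse limits at limit stages, and let $Q=T_{\omega_1}$. Its projection $\phi$ onto $T$ is good. Each real-valued map $h$ on $Q$ factors through some $T_\xi$ with $\xi<\omega_1$. The next stage then provides a clopen subset of~$Q$ on which $h\ge0$ and outside which $h\le0$. Hence $Q$ is a zero-dimensional $F$-space.
\end{proof}

The argument of Lemma~\ref{lemma.cube} cannot be repeated in an $F$-space. Indeed, if the sides $O^0_\alpha$ and $O^0_\beta$ are cozero sets, then $O^0_\alpha\times O^1_\beta$ and $O^1_\alpha\times O^0_\beta$ lie in disjoint cozero sets, and so their preimages have disjoint closures. But a \emph{chain} of products of sides does survive, provided the sides are labelled correctly.

\begin{proposition}\label{prop.chain}
Let $K$ be as in Lemma~\ref{lemma.K} and let $\phi:Q\to K^\kappa$ be as in Lemma~\ref{lemma.cell}. For $\alpha<\kappa$ let $g_\alpha:Z_\alpha\to K$ be a presentation whose fibers have cardinality at most~$\kappa$. Then every lifting $R$ of $\phi$ has a section of cardinality at least~$\kappa$.
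\end{proposition}

\begin{proof}
Let $\calD$ be the family of nonempty intersections of at most $\kappa$ clopen subsets of~$Q$. By compactness the image of such an intersection is the intersection of the images of its finite subintersections, and so it is a $G_\kappa$-set. This implies:
\begin{itemize}
\item[$(*)$] if $D\in\calD$ and $y\in D$, then $\phi[D]$ contains a product $\prod_\alpha G_\alpha$ in which each $G_\alpha$ is a $G_\kappa$-set of $K$ that contains $\phi_\alpha(y)$.
\end{itemize}
By the choice of $K$ such a product contains a box. So Lemma~\ref{lemma.sheets} applies with $\mu=\kappa^+$; let $D$, $U_\alpha$ and $W_\alpha$ be as in its conclusion. Take a box $\prod_\alpha B_\alpha\subseteq\phi[D]$. Then $B_\alpha\subseteq U_\alpha$, and we can choose double points $t_\alpha\in B_\alpha$, with partitions $\{V^0_\alpha,V^1_\alpha\}$ and sides $O_\alpha^0$ and~$O_\alpha^1$.

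One of the two sides meets every $G_\kappa$-set that contains~$t_\alpha$. For otherwise some nonempty $G_\kappa$-subset of $U_\alpha$ would miss both sides, although it has nonempty interior and the union of the sides is dense in~$U_\alpha$. We choose the labels so that $O_\alpha^1$ has this property. For $\xi<\kappa$ put
\begin{gather*}
O_\xi=\prod_{\alpha<\xi}O^1_\alpha\times\prod_{\alpha\ge\xi}O^0_\alpha,
\qquad
V_\xi=\prod_{\alpha<\xi}V^1_\alpha\times\prod_{\alpha\ge\xi}V^0_\alpha,\\
P_\xi=\prod_{\alpha<\xi}\{t_\alpha\}\times\prod_{\alpha\ge\xi}(O^0_\alpha\cap B_\alpha),
\qquad
H_\xi=\{x\in Q:R(x)\cap V_\xi\ne\emptyset\}.
\end{gather*}
The sets $V_\xi$ are closed and pairwise disjoint, so it suffices to show that the closed sets $H_\xi$ have a point in common.

By \eqref{eq.sides} and \eqref{eq.meets} we have $D\cap\phi\preim[O_\xi]\subseteq H_\xi$. Let $y\in D\cap\phi\preim[P_\xi]$ and let $N$ be a clopen neighbourhood of~$y$. Apply $(*)$ to $D\cap N$ and~$y$. The set $G_\alpha$ meets $O^1_\alpha$ if $\alpha<\xi$, by our labelling, and it meets $O^0_\alpha$ if $\alpha\ge\xi$. Hence $N$ meets $D\cap\phi\preim[O_\xi]$. Since $H_\xi$ is closed this proves
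\begin{equation}\label{eq.P}
D\cap\phi\preim[P_\xi]\subseteq H_\xi.
\end{equation}

Now define, by recursion on $\xi<\kappa$,
\[
E_\xi=D\cap\bigcap_{\eta<\xi}F_\eta
\quad\text{and}\quad
F_\xi=\cl\bigl(E_\xi\cap\phi\preim[P_\xi]\bigr).
\]
The $F_\xi$ form a decreasing sequence of closed subsets of~$D$, and $F_\xi\subseteq H_\xi$ by~\eqref{eq.P}. We claim that $P_\xi\subseteq\phi[E_\xi]$ for all~$\xi$. For $\xi=0$ this holds by the choice of the~$B_\alpha$. If it holds for some $\eta<\xi$, then
\[
\phi[F_\eta]=\cl P_\eta\supseteq P_\xi,
\]
because $t_\alpha\in\cl(O^0_\alpha\cap B_\alpha)$ for all~$\alpha$. So if it holds for all $\eta<\xi$ then the fiber of $\phi$ over any point of $P_\xi$ meets all these $F_\eta$, and by compactness it meets~$E_\xi$. This proves the claim.

Each $P_\xi$ is nonempty, hence so is each~$F_\xi$. Any point of $\bigcap_{\xi<\kappa}F_\xi$ belongs to all~$H_\xi$.
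\end{proof}

We now have everything that is needed for the main result.

\begin{theorem}\label{thm.main}
For every infinite cardinal $\kappa$ there is a compact $F$-space $X$ with $\dim X=\ind X=\Ind X=1$ such that every presentation of $X$ has a fiber of cardinality at least~$\kappa$.
\end{theorem}

\begin{proof}
Take $K$ and $\phi:Q\to K^\kappa$ as in Proposition~\ref{prop.chain}, and let $\theta$ be the maximum of $\kappa$ and the weight of~$K$. For each $A\subseteq\theta^{++}$ of cardinality $\kappa$ fix a bijection with~$\kappa$, and use it to turn a copy of $\phi$ into a cell with index set~$A$. Let $\calQ$ be the set of these cells and let $X=X(K,\calQ)$. By Proposition~\ref{prop.dimension} this is a compact $F$-space whose three dimensions are equal to~$1$.

Let $f$ be a presentation of~$X$; we may assume that its fibers have cardinality at most~$\kappa$. Apply Proposition~\ref{prop.free} and take $A\subseteq\Lambda$ of cardinality~$\kappa$. The fibers of the~$g_\alpha$ have cardinality at most~$\kappa$ too. So Proposition~\ref{prop.chain} yields a point $x$ in the cell with index set $A$ such that $\kappa\le|R(x)|\le|f\preim(x)|$.
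\end{proof}

\subsection{Closed maps}

The theorem of Hurewicz and Morita allows preimages that are not compact. This extra freedom does not help.

\begin{corollary}
For every infinite cardinal $\nu$ there is a compact $F$-space $X$ with $\dim X=\ind X=\Ind X=1$ such that every closed map from a strongly zero-dimensional space onto $X$ has a fiber of cardinality larger than~$\nu$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} with $\kappa>2^{2^\nu}$. If $f:Y\to X$ is such a map then $\beta f:\beta Y\to X$ is a presentation. Its fiber over a point $x$ is the closure of $f\preim(x)$. Indeed, a point $p$ outside that closure has a clopen neighbourhood $N$ that misses $f\preim(x)$, and then the closed set $f[N\cap Y]$ contains $\beta f(p)$ but not~$x$. So if all fibers of $f$ had cardinality at most~$\nu$, then those of $\beta f$ would have cardinality at most~$2^{2^\nu}$.
\end{proof}

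All our lower bounds rest on the Free Set Theorem and so require weight at least~$\aleph_2$. Proposition~\ref{prop.bricks} shows that for some spaces this is unavoidable, which suggests the following.

\begin{question}
Is there a compact space of weight $\aleph_1$ for which $\Ind$ is finite and $\Delta$ is infinite?
\end{question}

\end{document}
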